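\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bdy}{\partial}
\newcommand{\Hem}{\textbf{H}}
\newcommand{\Ex}{\textbf{Ex}}
\newcommand{\Unb}{\textbf{Unb}}
\newcommand{\Per}{\textbf{Per}}
\newcommand{\Five}{\textbf{Five}}

\title{Eventual periodicity for distances of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

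\begin{document}
\maketitle

\begin{abstract}
A~Abrams and S~Schleimer showed that regluing a Heegaard splitting by the $n$th power of a generic pseudo-Anosov map gives a splitting whose distance is linear in $n$, up to a bounded error. We prove that the error is eventually periodic, with a period depending only on the genus.

We then remove all hypotheses on the map. For any two handlebodies and any homeomorphism of their common boundary, the distances either obey this exact law or are bounded. In the bounded case they are eventually periodic, once the values up to four are identified. We rely on B~Bowditch's work on tight geodesics and on the description of limits of meridians due to I~Biringer and C~Lecuire.
\end{abstract}

\section{Introduction}

Two handlebodies $V$ and $W$ with a common boundary $S$ form a Heegaard splitting. J~Hempel~\cite{Hempel} defined its \emph{distance} to be the distance, in the curve graph of $S$, between the sets $\cV$ and $\cW$ of curves bounding disks on the two sides. Following T~Kobayashi~\cite{Kobayashi}, he made this number large by regluing with powers of a homeomorphism $h$ of $S$. Our subject is the resulting sequence
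\[ d_n = d(\cV, h^n(\cW)). \]

Suppose that $V=W$ and that $h$ is pseudo-Anosov. A~Abrams and S~Schleimer~\cite{AS} proved that $d_n$ is unbounded exactly when the laminations of $h$ avoid the closure of $\cV$ in $\mathcal{PML}(S)$. They also proved that in this case $d_n-n\,\alpha(h)$ is bounded, where $\alpha(h)$ is the average displacement of $h$ in the curve graph. I~Biringer, J~Johnson and Y~Minsky~\cite{BJM} later showed that the hypothesis fails exactly when a power of $h$ extends over a nontrivial compression body in $V$. Biringer and C~Lecuire~\cite{BL} characterized the reducible maps having such a power.

These theorems describe $d_n$ only up to a bounded error. Exact distances have been found for specially built splittings, for instance by A~Ido, Y~Jang and Kobayashi~\cite{IJK} and, for powers of certain Dehn twists, by M~Yoshizawa~\cite{Yoshizawa}. We find the exact shape of the sequence for arbitrary $V$, $W$ and $h$, apart from its smallest values.

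\begin{theorem}\label{Thm:Main}
For each $g\ge2$ there is a positive integer $p$ with the following property. Let $V$ and $W$ be handlebodies with common boundary $S$ of genus $g$, and let $h$ be any homeomorphism of $S$. Then the following are equivalent:
\begin{itemize}
\item[\Hem:] The map $h$ is pseudo-Anosov and neither of its laminations lies in the closure of $\cV\cup\cW$ in $\mathcal{PML}(S)$.
\item[\Ex:] We have $\alpha(h)>0$ and $d_{n+p}=d_n+p\,\alpha(h)$ for all sufficiently large $n$.
\item[\Unb:] The set $\{d_n\mid n\in\NN\}$ is unbounded.
\end{itemize}
Whenever these conditions fail, the following holds:
\begin{itemize}
\item[\Per:] There is a periodic sequence $(e_n)_{n\in\ZZ}$ such that $\max\{d_n,4\}\le e_n$ for every $n\in\ZZ$, with equality for all but finitely many $n$.
\end{itemize}
If $V=W$ and $h$ is pseudo-Anosov, then \Hem, \Ex\ and \Unb\ are also equivalent to:
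\begin{itemize}
\item[\Five:] There is some $n$ with $d_n\ge5$.
\end{itemize}
\end{theorem}

In particular $\sum_{n\ge0}\max\{d_n,4\}\,z^n$ is always a rational function. Also, for each $k\ge4$ the set $\{n\mid d_n\le k\}$ is a finite union of arithmetic progressions together with a finite set. This is an analogue of the Skolem--Mahler--Lech theorem. The bounded alternative is not confined to small distances: Yoshizawa's Dehn twist examples have arbitrarily large distance.

We do not know whether the number four can be removed from \Per. That is, we leave open whether $\{n\mid d_n\le k\}$ is eventually periodic when $k\le3$.

Section~\ref{Sec:Background} collects background. Section~\ref{Sec:Ex} shows that \Hem\ implies \Ex, by a short argument resting on B~Bowditch's theorems on tight geodesics~\cite{Bowditch}. Most of the paper is devoted to the bounded case. Section~\ref{Sec:Surgery} discusses disk surgery and the holes of H~Masur and Schleimer~\cite{MS}. Section~\ref{Sec:Crossing} proves that two disk sets which meet at infinity are at distance at most four; thus \Five\ implies \Hem. Section~\ref{Sec:Compression} uses~\cite{BL} to describe the set of $n$ for which a curve $h^n(x)$ misses a meridian. The last two sections reduce \Per\ to that description, by finding curves on shortest paths which depend on $n$ in a controlled way.

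\section{Curves, limits and homeomorphisms}\label{Sec:Background}

\subsection{Basic terminology}

Throughout, $S$ is a closed orientable surface of genus $g\ge2$. A \emph{curve} is an essential simple closed curve, usually taken up to isotopy. We write $\iota$ for geometric intersection number. The curve graph $(\cC(S),d)$ is Gromov hyperbolic~\cite{MM1}. The limit $\alpha(h)=\lim d(x,h^n(x))/n$ is positive exactly when $h$ is pseudo-Anosov~\cite{MM1}, and $d(x,h^n(x))\ge n\,\alpha(h)$ for every curve $x$. The elements of $\cV$ are the \emph{meridians} of $V$.

A \emph{subsurface} $X$ is connected and essential, and is not a pair of pants. A curve \emph{cuts} $X$ if its projection to $\cC(X)$ is nonempty, and otherwise it \emph{misses} $X$. We write $d_X$ for distance between projections~\cite{MM2}. If two curves cut $X$, then their $d_X$--distance is bounded in terms of their intersection number alone. We fix a finite filling set of curves $\mu$ as a basepoint.

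Sequences are indexed by infinite subsets of $\NN$. We pass to subsequences without changing notation.

\subsection{Limits of curves}

Fix a hyperbolic metric. Every sequence of curves, realized as geodesics, has a subsequence converging in the Hausdorff topology to a lamination. The \emph{support} of a minimal lamination $\nu$ is the subsurface $X$ that it fills; this is an annulus if $\nu$ is a curve. When $X$ is not an annulus, $\nu$ is a point of the Gromov boundary of $\cC(X)$. When $X$ is an annulus, we say that a sequence in $\cC(X)$ converges to $\nu$ if it leaves every bounded set. The following is a standard form of Klarreich's theorem~\cite{Klarreich,Hamenstaedt}.

\begin{fact}\label{Fact:Limits}
Suppose that curves $c_n$ converge in the Hausdorff topology to $\cL$. Let $\nu$ be a minimal lamination with support $X$, different from every $c_n$. Then $\nu\subset\cL$ if and only if the $c_n$ eventually cut $X$ and their projections to $\cC(X)$ converge to $\nu$.
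\end{fact}

\subsection{Normal forms}

\begin{define}
A mapping class $h$ is in \emph{normal form} if it is a product $h_1\cdots h_r$, with $r\ge0$, as follows. The \emph{factors} $h_j$ have pairwise disjoint, non-isotopic supports $Y_j$. Each $h_j$ is either pseudo-Anosov on $Y_j$ or a nonzero power of the Dehn twist in an annulus $Y_j$. Each pseudo-Anosov factor has zero fractional Dehn twist coefficient at every component of $\bdy Y_j$.

We write $\lambda_j$ for the attracting lamination of $h_j$, or for the core of $Y_j$ if $Y_j$ is an annulus. For $J\subset\{1,\dots,r\}$ we put $h_J=\prod_{j\in J}h_j$, and we write $J^c$ for the complement of $J$.
\end{define}

Every homeomorphism has a power in normal form. Indeed, some power is pure~\cite{Ivanov}. The twist coefficients are rational, so after a further power they are integers and can be split off as Dehn twists. The maps $h_J^{\pm1}$ are again in normal form. We use the following well-known behavior of their orbits.

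\begin{fact}\label{Fact:Normal}
Let $h$ be in normal form. If $x$ cuts $Y_j$, then the projections of $h^n(x)$ to $\cC(Y_j)$ converge to $\lambda_j$ as $n\to\infty$. If a subsurface $X$ is not one of the $Y_j$, then $d_X(\mu,h^n(\mu))$ is bounded for $n\in\ZZ$.
\end{fact}

To see the second statement, note that if some $\bdy Y_j$ cuts $X$ then the projections stay near that of $\bdy Y_j$. If $X$ is properly nested in $Y_j$, they stay near those of the two laminations of $h_j$. Otherwise $X$ is disjoint from all the supports. Then only twisting about the boundary of a pseudo-Anosov support could move them, and we have normalized this away.

\subsection{Arithmetic sets}

\begin{define}
A set $\Omega\subset\ZZ$ is \emph{arithmetic} if it is the union of a finite set and finitely many residue classes $r+q\ZZ$, with $q\ge1$.
\end{define}

Finite unions and finite intersections of arithmetic sets are arithmetic.

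\begin{lemma}\label{Lem:Criterion}
A set $\Omega$ is arithmetic if and only if every infinite subset $I\subset\Omega$ has infinite intersection with some residue class contained in $\Omega$.
\end{lemma}

\begin{proof}
The forward direction is clear. For the converse, list the residue classes contained in $\Omega$ as $R_1,R_2,\dots$. If $\Omega$ is not arithmetic, then we may choose distinct $n_i\in\Omega\smallsetminus(R_1\cup\dots\cup R_i)$. The set of all $n_i$ meets each class in a finite set.
\end{proof}

When applying this lemma we will assume that $I\subset\NN$. This is allowed after shrinking $I$ and, if necessary, replacing $h$ by $h^{-1}$.

\section{H implies Ex}\label{Sec:Ex}

Any two curves are joined by a \emph{tight} geodesic~\cite{MM2}. The only property of these that we need is part (2) of the next theorem. Both parts are due to Bowditch~\cite{Bowditch}; we use the effective versions of R~Webb~\cite{Webb}.

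\begin{theorem}[Bowditch]\label{Thm:Bowditch}
There are positive integers $\delta,m,K,R$, depending only on $g$, such that geodesic triangles in $\cC(S)$ are $\delta$--thin and the following hold.
\begin{enumerate}
\item The $m$th power of any pseudo-Anosov map preserves a bi-infinite geodesic.
\item Let $c$ lie on a geodesic from $a$ to $b$, at distance more than $r+R$ from both. Then at most $K$ curves within $2\delta$ of $c$ lie on tight geodesics from the $r$--ball about $a$ to the $r$--ball about $b$.
\end{enumerate}
\end{theorem}

Replacing $m$ by $(6\delta+1)m$, we may assume that the translation along the geodesic in (1) always exceeds $6\delta$. Put $P=K!$ and $p=mP$. The pigeonhole argument below is of the kind Bowditch uses to prove (1).

\begin{theorem}\label{Thm:Ex}
With this value of $p$, condition \Hem\ implies \Ex.
\end{theorem}

\begin{proof}
Let $f=h^m$. It translates a geodesic $L$ by the integer $\tau=m\,\alpha(h)$. Condition \Hem\ is unchanged when $W$ is replaced by $h^s(W)$. So it suffices to show that the integers
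\[ E_n=d(\cV,f^n(\cW))-n\tau \]
satisfy $E_{n-P}=E_n$ for large $n$. They are bounded above by the triangle inequality. Hence it is enough to prove that $E_{n-P}\le E_n$ for large $n$.

Pick a vertex $x_0\in L$ and put $x_j=f^j(x_0)$. Let $v\in\cV$ and $w\in f^n(\cW)$ realize the distance between these sets. By~\cite[Theorem~8.1]{AS}, both $\cV$ and $\cW$ have bounded closest point projection to $L$. So the projections $v'$ and $w'$ of $v$ and $w$ lie boundedly near $x_0$ and $x_n$. For large $n$, the quadrilateral lemma~\cite[Lemma~4.5]{AS} bounds
\[ d(v,v')+d(v',w')+d(w',w)-d(v,w) \]
from above. Since $E_n$ is bounded above, there is an $r$, independent of $n$, with $d(v,x_0)\le r$ and $d(w,x_n)\le r$.

Fix $j_0$ with $j_0\tau>r+R+2\delta$. Let $Q$ be the set of curves within $2\delta$ of $x_0$ that lie on a tight geodesic from the $r$--ball about $x_{-i}$ to the $r$--ball about $x_{i'}$, for some $i,i'\ge j_0$. For large $N$, any given finite collection of such geodesics runs between the balls of radius $r+(N-j_0)\tau$ about $x_{-N}$ and $x_N$. Theorem~\ref{Thm:Bowditch} therefore gives $|Q|\le K$.

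Join $v$ to $w$ by a tight geodesic. For $j_0\le j\le n-j_0$, thinness of quadrilaterals gives a vertex $u_j$ of this geodesic within $2\delta$ of $x_j$. Thus $f^{-j}(u_j)\in Q$. Also $x_j$ is within $\delta$ of a geodesic from $v$ to $x_{j+1}$, so $d(v,x_{j+1})\ge d(v,x_j)+\tau-2\delta$. As $\tau>6\delta$, the vertices $u_j$ occur in the order of their indices.

Any block of $K+1$ consecutive indices contains $j$ and $j+q$ with $1\le q\le K$ and $u_{j+q}=f^q(u_j)$. Delete the segment from $u_j$ to $u_{j+q}$ and apply $f^{-q}$ to the rest of the geodesic beyond it. The result is a path from $\cV$ to $f^{n-q}(\cW)$ which is shorter by at least $q\tau$.

For large $n$ there are $KP$ disjoint blocks, so a single value of $q$ occurs in at least $P$ of them. Perform the deletion in $P/q$ of these blocks. We obtain a path from $\cV$ to $f^{n-P}(\cW)$ which is shorter by at least $P\tau$. Thus $E_{n-P}\le E_n$.
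\end{proof}

\section{Surgery and holes}\label{Sec:Surgery}

\subsection{Disk surgery}

We need a precise form of the surgery sequences of Masur and Minsky~\cite{MM3}.

\begin{lemma}[Surgery lemma]\label{Lem:Surgery}
Let $m$ and $a$ be intersecting meridians of $V$, in minimal position. Put $t_0=m$. There are arcs $t_1\supset\dots\supset t_N$ in $m$ and arcs $\ell_1,\dots,\ell_N$ in $a$ such that:
\begin{itemize}
\item $\ell_i\cap t_{i-1}=\bdy\ell_i=\bdy t_i$,
\item $t_i\cup\ell_i$ is a meridian of $V$, and
\item the interior of $t_N$ is disjoint from $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose disks bounded by $m$ and $a$ that meet only in arcs, and call these arcs chords. Suppose that every chord with one endpoint on $t_{i-1}$ has both endpoints there. If the interior of $t_{i-1}$ misses $a$, we stop.

Otherwise, among the chords ending on $t_{i-1}$, choose one that is outermost in the disk bounded by $a$. When $i>1$ there are at least two choices, and we avoid the chord joining the endpoints of $t_{i-1}$. Let $\ell_i$ be the arc of $a$ which the chosen chord cuts off, and let $t_i\subset t_{i-1}$ be an arc with the same endpoints. The simple loop $t_i\cup\ell_i$ is null-homotopic in $V$. It is essential in $S$ by minimal position. Since chords are disjoint, $t_i$ inherits the inductive property.
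\end{proof}

\subsection{Holes}

A subsurface cut by every meridian is a \emph{hole}. We quote~\cite[Theorems~1.1 and~12.1]{MS}.

\begin{theorem}[Masur--Schleimer]\label{Thm:Holes}
Suppose that $X$ is a hole containing no meridian, and that the projection of $\cV$ to $\cC(X)$ has diameter at least $61$. Then $X$ is not an annulus. It is a component of the horizontal boundary of an $I$--bundle $T\subset V$, whose horizontal boundary lies in $S$ and whose base supports a pseudo-Anosov map. Some component of the vertical boundary of $T$ is parallel into $S$.
\end{theorem}

Suppose that $V$ is itself an $I$--bundle over a surface with one boundary component. We call the core of its vertical boundary the \emph{binding}. Each essential arc of the base gives a \emph{vertical} meridian, which meets the binding twice. The binding crosses every meridian, since the horizontal boundary is incompressible. Recall also that two curves meeting at most twice cannot fill $S$.

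\begin{lemma}[Hole lemma]\label{Lem:Hole}
For each $i\ge1$ there is a constant $M$ with the following property. Let $X\ne S$ be a subsurface, let $m\in\cV$, and let $c$ be a curve cutting $X$ with $d(\cV,c)\le i$. Suppose that $m$ misses $X$ or that $d_X(m,c)>M$. If $i\ge2$, then every component of $\bdy X$ is within $i$ of $\cV$. If $i=1$, then one of the following holds.
\begin{enumerate}
\item[(a)] Some component of $\bdy X$ is within $1$ of $\cV$.
\item[(b)] The handlebody $V$ is an $I$--bundle over a surface with one boundary component, and $X$ is a component of the complement of the binding.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a path of length at most $i$ from $\cV$ to $c$. If one of its vertices misses $X$, then that vertex is not $c$, and all of $\bdy X$ is within $i$ of $\cV$. If some meridian misses $X$ or lies in $X$, then all of $\bdy X$ is within $1$ of $\cV$.

In the remaining case the first vertex of the path is a meridian whose projection is boundedly near that of $c$. So, for large $M$, Theorem~\ref{Thm:Holes} applies. Let $\beta$ be a boundary component of the base of $T$ whose vertical annulus is parallel into $S$. An essential arc from $\beta$ to itself gives a meridian which meets $\bdy X$ only over $\beta$. If the base has another boundary component, then (a) holds. If not, then $T$ is isotopic to $V$ and (b) holds. In both cases every component of $\bdy X$ is within $2$ of $\cV$.
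\end{proof}

For twisted bundles we need a supplement; compare~\cite[Section~12]{MS}.

\begin{lemma}[Binding lemma]\label{Lem:Binding}
Suppose that $V$ is a twisted $I$--bundle with binding $b$, and let $X$ be the complement of $b$. For every $m\in\cV$ there is a non-peripheral curve $z\subset X$ such that $d(\cV,z)\le1$ and $d_X(z,m)$ is bounded by a universal constant.
\end{lemma}

\begin{proof}
It suffices to find a meridian $a$ with $\iota(a,b)=2$ and with $d_X(a,m)$ bounded. We may then take $z$ to be any curve disjoint from $a$ and $b$.

Let $a_0$ be a vertical meridian, and put $m$, $a_0$ and $b$ in minimal position. If $a_0$ is disjoint from some arc of $m\cap X$, take $a=a_0$. Otherwise apply Lemma~\ref{Lem:Surgery} to $m$ and $a_0$. Let $i$ be the last index for which $t_i$ contains an arc $\gamma$ of $m\cap X$. Then $i<N$, and we put $a=t_{i+1}\cup\ell_{i+1}$.

The arc $t_{i+1}$ meets $b$ at most once and $\ell_{i+1}$ meets $b$ at most twice. The binding is zero in $H_1(V;\ZZ/2)$, so it meets each meridian an even and positive number of times. Hence $a$ meets $b$ exactly twice, and the two are in minimal position. After a small isotopy $a$ crosses $\gamma$ at most once. This bounds $d_X(a,m)$.
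\end{proof}

\section{The crossing lemma}\label{Sec:Crossing}

The next lemma concerns disk sets that travel together for a long time. The idea of extracting a fixed meridian from such a family appears in work of J~Maher and Schleimer~\cite{MaherSchleimer}. The term ``bicorn'' is from~\cite{PS}.

\begin{lemma}[Crossing lemma]\label{Lem:Crossing}
Let $V_n$ and $W_n$ be handlebodies with boundary $S$. Let $m_n,a_n\in\cV_n$ and $m'_n,b_n\in\cW_n$. Suppose that $m_n$ and $m'_n$ stay in a bounded subset of $\cC(S)$, while $a_n$ and $b_n$ converge to the same point $\lambda$ of its Gromov boundary. Then there is a curve $z$ such that, for infinitely many $n$,
\[ d(\cV_n,z)\le1 \quad\text{and}\quad d(z,\cW_n)\le3. \]
\end{lemma}

\subsection{Horizontal and vertical arcs}

Realize the curves as geodesics and assume that all four sequences converge in the Hausdorff topology. Perturb very slightly so that there are no triple points, using disjoint parallel copies if two of the curves coincide. Fix a transverse measure on $\lambda$.

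In this section, arcs of $m_n$ or $m'_n$ are \emph{horizontal} and arcs of $a_n$ or $b_n$ are \emph{vertical}. The \emph{width} of an arc is its transverse measure. A \emph{bicorn} is a simple loop made of one horizontal arc and one vertical arc. Every bicorn is essential, since there are no bigons.

\begin{claim}\label{Clm:Compact}
There are a constant $\epsilon_0>0$ and positive functions $L(\epsilon)$ and $\epsilon(L)$ such that, for fixed $\epsilon$ and $L$ and all large $n$, the following hold.
\begin{enumerate}
\item A vertical arc of length at least $L(\epsilon)$ meets a horizontal arc of width at least $\epsilon$ at least three times.
\item If the vertical side of a bicorn has length at most $L$, then its horizontal side has width at least $\epsilon(L)$.
\item Both $m_n$ and $m'_n$ have width at least $\epsilon_0$. An arc of $m_n$ and an arc of $m'_n$, both of width less than $\epsilon_0$, meet at most once.
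\item An arc of $a_n$ and an arc of $b_n$, both of length at most $L$, meet at most once.
\end{enumerate}
Moreover, horizontal arcs of bounded width have bounded length.
\end{claim}

\begin{proof}
By Fact~\ref{Fact:Limits} the limits of $a_n$ and $b_n$ contain $\lambda$. So they consist of $\lambda$ and finitely many diagonals of complementary polygons. Thus each of their half-leaves has $\lambda$ in its closure, and the width of vertical arcs of bounded length tends to zero.

The limits of $m_n$ and $m'_n$ do not contain $\lambda$, so each of their leaves crosses $\lambda$. By compactness, horizontal arcs of some fixed length have width bounded away from zero. This gives the last statement of the claim and the first statement of (3).

If (1) failed, then in the limit we would find a half-leaf accumulating on $\lambda$ and a geodesic arc crossing $\lambda$ which meet only finitely often. This is impossible.

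Finally, essential loops of bounded length lie in finitely many free homotopy classes, and each class has positive intersection number with $\lambda$. So such loops have width bounded away from zero. This gives (2). It also gives (3) and (4), because two arcs which meet twice contain an essential loop.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Crossing}}

Starting from $\epsilon_0$, choose increasing numbers $L_k\ge L(\epsilon_k)$ and decreasing numbers $\epsilon_{k+1}\le\epsilon(L_k)$, for $0\le k\le3$. Take $n$ large. References (1)--(4) are to Claim~\ref{Clm:Compact}.

Apply Lemma~\ref{Lem:Surgery} in $W_n$ to $m'_n$ and $b_n$. By (1), the last horizontal arc has width less than $\epsilon_2$. Let $b=t'\cup\ell'$ be the first meridian of the sequence whose horizontal side $t'$ has width less than $\epsilon_2$. By (2), the length of $\ell'$ exceeds $L_1$. By (1), applied to the previous horizontal arc, it is less than $L_2$.

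Next apply Lemma~\ref{Lem:Surgery} in $V_n$ to $m_n$ and $a_n$. The arc $\ell'$ meets $t_0=m_n$ at least three times. Let $t^+$ be the last of the $t_i$ that $\ell'$ meets at least three times. Then $t^+$ contains the horizontal side of a bicorn whose vertical side lies in $\ell'$. By (2), $t^+$ has width at least $\epsilon_3$. So, by (1), the sequence continues past $t^+$ to a meridian $a=t\cup\ell$, and $\ell$ has length less than $L_3$.

Since $\ell'$ meets $t$ at most twice, $t$ has width less than $\epsilon_1$. Hence $\ell$ has length greater than $L_0$. As $\ell$ meets $t^+$ only twice, $t^+$ has width less than $\epsilon_0$. Now (3) and (4) give
\[ |t^+\cap t'|\le1 \quad\text{and}\quad |\ell\cap\ell'|\le1. \]

\begin{claim}
There are curves $z$ and $z'$, of length bounded independently of $n$, such that each of $\iota(a,z)$, $\iota(z,z')$ and $\iota(z',b)$ is at most one.
\end{claim}

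\begin{proof}
Suppose first that $\ell$ meets $t'$ at least three times. At least two subarcs of $\ell'$ join consecutive points of $\ell'\cap t^+$, and one of them is disjoint from $\ell$. Close it up along $t^+$ to form a bicorn $z$. In the same way form a bicorn $z'$ from an arc of $t'$ and a subarc of $\ell$ which joins consecutive points of $\ell\cap t'$ and is disjoint from $\ell'$.

If we collapse $t^+$ to a point, then $a$ and $z$ become simple loops meeting only at that point. So $\iota(a,z)\le1$. Collapsing $t'$ shows that $\iota(z',b)\le1$. The interior of $\ell$ is disjoint from $t^+$, and that of $\ell'$ is disjoint from $t'$. Hence $z\cap z'\subset t^+\cap t'$.

Suppose instead that $\ell$ meets $t'$ at most twice. Then $\iota(a,b)\le2+2+1+1=6$. We use the usual halving surgery. If $\iota(a,b)\le1$, put $z=a$. Otherwise put $a$ and $b$ in minimal position, take an arc of $b$ between consecutive points of $a$, and close it up along the side of $a$ containing fewer points of $b$. This gives a curve $z$ with $\iota(a,z)\le1$ and $\iota(z,b)\le3$. The same operation, applied to $b$ and $z$, gives $z'$. The lengths are bounded since those of $a$ and $b$ are.
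\end{proof}

A curve meeting a meridian exactly once is disjoint from another meridian, namely the boundary of a regular neighborhood of their union. So $d(\cV_n,z)\le1$ and $d(z',\cW_n)\le1$. Also $d(z,z')\le2$. Since $z$ has bounded length, it is constant along a subsequence. This proves the crossing lemma. \qed

\subsection{Five implies H}

\begin{corollary}\label{Cor:Five}
Suppose that $V=W$, that $h$ is pseudo-Anosov, and that \Hem\ fails. Then $d_n\le4$ for all $n\in\ZZ$.
\end{corollary}

\begin{proof}
Some sequence $a_i\in\cV$ converges in $\mathcal{PML}(S)$ to a lamination $\lambda$ of $h$. By Klarreich's theorem~\cite{Klarreich} it also converges to $\lambda$ in the boundary of $\cC(S)$. For fixed $n$, so does the sequence $h^n(a_i)$. Apply Lemma~\ref{Lem:Crossing} to the constant sequences of handlebodies $V$ and $h^n(V)$.
\end{proof}

\begin{remark}
Compare Johnson's theorem~\cite{Johnson} that a splitting of distance at least four has a finite mapping class group.
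\end{remark}

\section{The compression lemma}\label{Sec:Compression}

Our goal in this section is:

\begin{lemma}[Compression lemma]\label{Lem:Compression}
For any handlebody $V$ with boundary $S$, any homeomorphism $h$ of $S$, and any curve $x$, the set $\{n\in\ZZ\mid d(\cV,h^n(x))\le1\}$ is arithmetic.
\end{lemma}

\subsection{Limits of meridians}

Let $U$ be a handlebody of genus at least two. A minimal lamination $\nu\subset\bdy U$ is an \emph{intrinsic limit of meridians} if, up to adding finitely many isolated non-compact leaves, it is a Hausdorff limit of meridians contained in its support.

\begin{theorem}[Biringer--Lecuire]\label{Thm:BL}
Let $\Lambda\subset\bdy U$ be a geodesic lamination containing a Hausdorff limit of meridians. Let $\Lambda_0$ be the union of its minimal components. Then one of the following holds.
\begin{enumerate}
\item Some meridian does not cross $\Lambda_0$.
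\item Some component of $\Lambda_0$ is an intrinsic limit of meridians.
\item There are components $\nu_\pm$ of $\Lambda_0$ whose supports $S_\pm$ are incompressible and form the horizontal boundary of an essential $I$--bundle $B\subset U$. The fibers of $B$ carry $\nu_-$ to $\nu_+$, up to isotopy. There is an arc in $\bdy U$ from $\bdy S_-$ to $\bdy S_+$ which is disjoint from $\Lambda_0$ and is homotopic in $U$ to a fiber of $B$.
\end{enumerate}
In (3) the bundle may be twisted, and then $\nu_-=\nu_+$.
\end{theorem}

This is assembled from the introduction of~\cite{BL} as follows. By a theorem of J-P~Otal~\cite{Otal}, $\Lambda$ has a homoclinic leaf. If $\Lambda_0$ is exceptional in the sense of~\cite{BL}, then (1) holds by definition. If not, the weak Casson criterion~\cite[Section~1.1]{BL} shows that $\Lambda_0$ is strongly commensurable to a Hausdorff limit of meridians. The three alternatives are then the theorem of~\cite[Section~1.2]{BL}.

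We also need~\cite[Theorem~8.1]{BL}, which generalizes the main theorem of~\cite{BJM}.

\begin{theorem}[Biringer--Lecuire]\label{Thm:Extend}
Let $f$ be supported and pseudo-Anosov on a subsurface $Y\subset\bdy U$, no boundary component of which is a meridian. Suppose that the attracting lamination of $f$ is an intrinsic limit of meridians. Then a power of $f$ extends over a nontrivial compression body in $U$, obtained by compressing meridians that lie in $Y$.
\end{theorem}

\subsection{Models}

Let $I\subset\NN$ be an infinite subset of the set in Lemma~\ref{Lem:Compression}. By Lemma~\ref{Lem:Criterion}, we must find a residue class which meets $I$ infinitely often and on which $d(\cV,h^n(x))\le1$.

\begin{define}
A \emph{model} consists of:
\begin{itemize}
\item a residue class $r+q\ZZ$ meeting $I$ in an infinite set,
\item a compression body $C$, with a curve $y$ in its outer boundary,
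\item a union of handlebodies $U$ bounded by the inner boundary $F$ of $C$, and
\item a mapping class $f$ of $F$, in normal form on each component.
\end{itemize}
Put $V_n=C\cup f^{-n}(U)$. We require that the pairs $(V_n,y)$ and $(V,h^{r+qn}(x))$ be homeomorphic for all $n\in\ZZ$.
\end{define}

On a torus component, normal form means the identity, a power of a Dehn twist, or an Anosov map; we count the last as a pseudo-Anosov factor. Models exist: take $C=S\times[0,1]$, $U=V$, $y=h^r(x)$ and $f=h^q$, for suitable $q$ and $r$.

There are three ways to alter a model.
\begin{description}
\item[Power.] Given $k\ge1$, choose $s$ so that $r+qs+qk\ZZ$ meets $I$ infinitely often. Replace $(U,f)$ by $(f^{-s}(U),f^k)$. Compression bodies and $I$--bundles in $U$ are carried along by $f^{-s}$.
\item[Compress.] If $f$ extends over a nontrivial compression body in a component of $U$, transfer that compression body from $U$ to $C$. Replace $f$ by the induced map on the new inner boundary.
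\item[Cancel.] Suppose that $u$ commutes with $f$, and that $u$ either extends over $U$ or extends to a homeomorphism of $C$ fixing $y$. Replace $f$ by $fu^{-1}$. In the first case $V_n$ is unchanged. In the second, $u^n$ gives a homeomorphism from the old pair $(V_n,y)$ to the new one.
\end{description}
After the last two moves, a power restores normal form.

Choose a model that lexicographically minimizes the following three numbers: the sum of $2\,\mathrm{genus}-1$ over the components of $F$, the number of pseudo-Anosov factors of $f$, and the total number of factors of $f$. Write $f_j$, $Y_j$ and $\lambda_j$ for the factors, their supports and their laminations. Compressing lowers the first number. So:
\begin{itemize}
\item[($*$)] No power of $f$ extends over a nontrivial compression body in a component of $U$. In particular $f$ fixes no meridian of $U$, and so every meridian of $U$ crosses some $\lambda_j$.
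\end{itemize}

We will show that $y$ is disjoint from a meridian of $C$. This is a meridian of every $V_n$, so the residue class of the model is then the one we want. If $F$ is empty then $C=V_n$ and there is nothing to prove. So suppose, for a contradiction, that $F$ is nonempty and that $y$ crosses every meridian of $C$.

\subsection{Passing to the inner boundary}

Express $C$ as $F\times[0,1]$ with one-handles attached. Choose this structure so that the union $\Delta$ of the co-cores meets $y$ as few times as possible. Let $G\subset F$ be the union of the feet of the handles and the part of $y$ outside the handles. Let $\Sigma$ be a regular neighborhood of $G$, with any complementary disks filled in.

Suppose that a mapping class $u$ of $F$ is supported on a subsurface which no curve of $\Sigma$ cuts. Then $u$ has a representative that is the identity on $G$. Extending by the identity on the handles gives a homeomorphism of $C$ fixing $y$. So, by minimality and the cancelling move:
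\begin{itemize}
\item[($**$)] Each $Y_j$ is cut by some curve in $\Sigma$.
\end{itemize}

The next claim is a version of Whitehead's cut vertex argument.

\begin{claim}\label{Clm:Inner}
For infinitely many $n\in\NN$ there is a meridian $D_n$ of $U$, such that for each curve $\gamma\subset\Sigma$ the numbers $\iota(D_n,f^n(\gamma))$ are bounded.
\end{claim}

\begin{proof}
For infinitely many $n$ there is a meridian $e$ of $V_n$ disjoint from $y$. Put $e$, $y$ and $\bdy\Delta$ in minimal position. If $e$ is disjoint from $\Delta$, put $\omega_n=e$. This loop is essential in $F$, since $e$ is not a meridian of $C$.

Otherwise, take a disk bounded by $e$ that meets $\Delta$ only in arcs. An outermost arc cuts off a subarc $e'\subset e$ with both ends on a single foot of a handle. Join these ends across the foot to obtain a simple loop $\omega_n\subset F$ which is null-homotopic in $f^{-n}(U)$.

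Suppose that this loop is inessential in $F$. Then surgering the corresponding co-core along $e'$ yields two disks in $C$. Both are essential, by minimal position. So both meet $y$, and hence each meets $y$ fewer times than the co-core does. One of the two is obtained from the co-core by handle slides and can replace it in $\Delta$. This contradicts the choice of $\Delta$.

In both cases $\omega_n$ is a meridian of $f^{-n}(U)$ meeting $G$ in at most one arc across one foot. Each curve $\gamma\subset\Sigma$ is homotopic to a loop in $G$, so $\iota(\omega_n,\gamma)$ is bounded. Take $D_n=f^n(\omega_n)$.
\end{proof}

We may assume that all $D_n$ lie in one component of $F$. This component is not a torus. If it were, $D_n$ would be the unique meridian, which is not fixed by any power of $f$. Then $\iota(D_n,f^n(\gamma))$ would be unbounded for the curve $\gamma$ provided by ($**$).

From now on we work in this component. Let $\cL$ be a Hausdorff limit of the $D_n$.

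\begin{claim}\label{Clm:Limit}
The lamination $\cL$ crosses no $\lambda_j$. If $\nu$ is a minimal component of $\cL$ which is neither a curve nor one of the $\lambda_j$, then its support $X$ is disjoint from all $Y_j$, and no curve of $\Sigma$ cuts $X$.
\end{claim}

\begin{proof}
If infinitely many $D_n$ miss $Y_j$, then $\cL$ does not cross $\lambda_j$. Otherwise take $\gamma\subset\Sigma$ cutting $Y_j$. By Claim~\ref{Clm:Inner}, $d_{Y_j}(D_n,f^n(\gamma))$ is bounded. Facts~\ref{Fact:Normal} and~\ref{Fact:Limits} then give $\lambda_j\subset\cL$.

It follows that $\nu$ is disjoint from every $\lambda_j$, and so $X$ is disjoint from every $Y_j$. If $\gamma\subset\Sigma$ cut $X$, then the projection of $f^n(\gamma)$ to $\cC(X)$ would be constant, and that of $D_n$ would be bounded. This contradicts Fact~\ref{Fact:Limits}.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Compression}}

By Claim~\ref{Clm:Limit}, the union $\Lambda$ of $\cL$ and the $\lambda_j$ is a lamination. We rule out each alternative of Theorem~\ref{Thm:BL}. Alternative (1) contradicts ($*$) directly.

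Suppose that a component $\nu$ is an intrinsic limit of meridians. If $\nu$ is not the lamination of a pseudo-Anosov factor, then the meridians in its support cross no $\lambda_j$, contrary to ($*$). If it is the lamination of a pseudo-Anosov factor $f_j$, note that by ($*$) no component of $\bdy Y_j$ is a meridian. Theorem~\ref{Thm:Extend} gives a compression body preserved by a power of $f_j$. It is determined by curves in $Y_j$, so the other factors preserve it too. This again contradicts ($*$).

Thus alternative (3) holds. Let $\sigma$ be the involution of $S_-\cup S_+$ that exchanges the ends of the fibers of $B$.

Suppose first that neither of $\nu_\pm$ is the lamination of a pseudo-Anosov factor. Let $\beta$ be the arc given by the theorem, and let $R$ be the component of $F\smallsetminus\bigcup\lambda_j$ containing it. By ($*$) and the loop theorem, $\pi_1(R)$ injects into $\pi_1(U)$. Loops in $S_\pm$, based at the ends of $\beta$, can be pushed into $R$. If $\gamma_\pm\subset S_\pm$ are such loops corresponding under $\sigma$, then $\gamma_-\beta\gamma_+^{-1}\beta^{-1}$ is trivial in $\pi_1(U)$ and hence in $\pi_1(R)$. So every vertical annulus of $B$ is homotopic into $F$. This is impossible, as $B$ is essential.

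We may therefore assume that $\nu_+=\lambda_j$ and $S_+=Y_j$, with $f_j$ pseudo-Anosov. In each of the remaining cases we lower the number of pseudo-Anosov factors. We use the fact that the stabilizer of a pseudo-Anosov lamination, in the mapping class group of its support modulo boundary twists, is virtually cyclic~\cite{Ivanov}.

\emph{Case 1: $B$ is twisted.} The maps $f_j$ and $\sigma f_j\sigma$ have the same attracting lamination and the same dilatation. So some power $f_j^k$ commutes with $\sigma$ modulo boundary twists, and it descends to the base of $B$. After increasing $k$ we obtain a homeomorphism of $B$ that is the identity on the vertical boundary. Extend it by the identity over $U$, and let $u$ be its restriction to $F$. Then $u$ differs from $f_j^k$ by twists about $\bdy Y_j$. So $u$ commutes with $f^k$, and cancelling it removes the pseudo-Anosov factor on $Y_j$.

In the other two cases $B$ is a product. Then $f_j\times\mathrm{id}$ extends by the identity over $U$. Its restriction to $F$ is $u=f_jf'$, where $f'=\sigma f_j\sigma$ is pseudo-Anosov on $S_-$ with attracting lamination $\nu_-$.

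\emph{Case 2: $B$ is a product and $\nu_-=\lambda_i$ for some $i$.} Then $f_i$ and $f'$ have the same attracting lamination. So, for some $k$, their $k$th powers are powers of a single map, up to boundary twists. Hence $u^k$ commutes with $f^k$. The map $f^ku^{-k}$ has no pseudo-Anosov factor on $Y_j$ and at most one on $Y_i$.

\emph{Case 3: $B$ is a product and $\nu_-$ is not one of the $\lambda_i$.} By Claim~\ref{Clm:Limit}, $S_-$ is disjoint from all the supports, so $u$ commutes with $f$. Cancelling $u$ replaces the factor $f_j$ by $(f')^{-1}$. No curve of $\Sigma$ cuts $S_-$, so this new factor can be cancelled as well.

Each case contradicts the minimality of the model. This proves the compression lemma. \qed

\section{Distance from a curve}\label{Sec:Curve}

In this section $h$ is in normal form and is not pseudo-Anosov on $S$. The same is then true of every $h_J^{\pm1}$.

\subsection{Tame sequences}

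\begin{define}
A sequence of curves $c_n$ is \emph{tame} if there are a set $J$ and a curve $z$ with $c_n=h_J^n(z)$ for all $n$ in its index set.
\end{define}

\begin{lemma}[Taming lemma]\label{Lem:Taming}
Suppose that $c_n$ has no tame subsequence. After passing to a subsequence, there are a set $J$ and a subsurface $X$ such that $c_n$ cuts $X_n=h_J^n(X)$ and
\[ d_{X_n}(c_n,\mu)\to\infty \quad\text{and}\quad d_{X_n}(c_n,h^n(\mu))\to\infty. \]
If $X=S$, then $h_J^{-n}(c_n)$ converges to a point of the Gromov boundary of $\cC(S)$.
\end{lemma}

\begin{proof}
We may assume that for each $j$ one of four things happens: $c_n$ always misses $Y_j$; or $d_{Y_j}(c_n,\mu)$ is bounded; or $d_{Y_j}(c_n,h^n(\mu))$ is bounded; or both distances tend to infinity. If the fourth occurs, take $X=Y_j$ and $J=\emptyset$.

Otherwise let $J$ be the set of indices of the third kind, and put $x_n=h_J^{-n}(c_n)$. By Fact~\ref{Fact:Normal}, for every $j$ either $x_n$ misses $Y_j$ or $d_{Y_j}(x_n,\mu)$ is bounded. By hypothesis we may assume that the $x_n$ are distinct. Let $X$ be the support of a minimal component of a Hausdorff limit of the $x_n$. Fact~\ref{Fact:Limits} gives $d_X(x_n,\mu)\to\infty$, and it also gives the last statement of the lemma.

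So $X$ is not one of the $Y_j$. By Fact~\ref{Fact:Normal}, both $h_J^{-n}(\mu)$ and $h_{J^c}^n(\mu)$ stay at bounded $d_X$--distance from $\mu$. Now apply $h_J^n$.
\end{proof}

Each curve of $X$, including each boundary component, gives a tame sequence of curves in the $X_n$. Note also that Lemma~\ref{Lem:Hole} applies to $X_n$, $c_n$ and any fixed meridian $m$, provided that $X\neq S$, that $d(\cV,c_n)$ is bounded, and that $n$ is large. This is because $m$ either misses $X_n$ or projects boundedly near $\mu$.

\subsection{One handlebody}

\begin{theorem}\label{Thm:Curve}
For any handlebody $V$, any curve $x$ and any $k\ge1$, the set
\[ \Omega=\{n\in\ZZ\mid d(\cV,h^n(x))\le k\} \]
is arithmetic.
\end{theorem}

\begin{proof}
We induct on $k$, for all $h$, $V$ and $x$ at once. The case $k=1$ is Lemma~\ref{Lem:Compression}. Let $k\ge2$, let $I\subset\Omega\cap\NN$ be infinite, and fix $m\in\cV$. For $n\in I$ choose a curve $c_n$ with
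\begin{equation}\label{Eqn:One}
d(\cV,c_n)\le k-1 \quad\text{and}\quad d(c_n,h^n(x))\le1.
\end{equation}
If $k=2$ and $h^n(x)$ is the binding of a twisted $I$--bundle structure on $V$, we take $c_n$ to be the curve given by Lemma~\ref{Lem:Binding}.

We claim that some tame sequence satisfies (\ref{Eqn:One}) for infinitely many $n\in I$. If no subsequence of $c_n$ is tame, apply Lemma~\ref{Lem:Taming}. For large $n$ the curve $h^n(x)$ misses $X_n$, since otherwise $d_{X_n}(c_n,h^n(\mu))$ would be bounded. So $X\ne S$, and every curve in $X_n$ is within $1$ of $h^n(x)$.

Now apply Lemma~\ref{Lem:Hole} with $i=k-1$. Some component of $\bdy X_n$ satisfies (\ref{Eqn:One}), unless $k=2$ and alternative (b) holds. Suppose that the bundle in (b) is a product. Then every non-peripheral curve in $X_n$ is disjoint from a vertical meridian, and so satisfies (\ref{Eqn:One}). Suppose that the bundle is twisted. Then the binding is the only curve missing $X_n$, so it equals $h^n(x)$. Our choice of $c_n$ then bounds $d_{X_n}(c_n,\mu)$, so this happens for only finitely many $n$. The claim follows.

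Thus there are $J$ and $z$ such that, for infinitely many $n\in I$,
\[ d(\cV,h_J^n(z))\le k-1 \quad\text{and}\quad d(z,h_{J^c}^n(x))\le1. \]
By induction, the first inequality holds on a residue class containing infinitely many of these $n$. The second inequality and Fact~\ref{Fact:Normal} show that, for each $j\in J^c$, one of $z$ and $x$ misses $Y_j$ and so is fixed by $h_j$. Hence $d(z,h_{J^c}^n(x))$ does not depend on $n$. The whole residue class therefore lies in $\Omega$, and Lemma~\ref{Lem:Criterion} applies.
\end{proof}

\section{The converse: if H fails then Per holds}\label{Sec:Per}

\subsection{Two handlebodies}

\begin{theorem}\label{Thm:Two}
Suppose that $h$ is in normal form and is not pseudo-Anosov on $S$. For any $V$ and $W$ and any $k\ge4$, the set $\Omega=\{n\in\ZZ\mid d_n\le k\}$ is arithmetic.
\end{theorem}

\begin{proof}
Let $I\subset\Omega\cap\NN$ be infinite. Fix $m\in\cV$ and $m'\in\cW$. We claim that there are a set $J$, a curve $z$, and an integer $1\le i\le k-1$ such that, for infinitely many $n\in I$,
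\begin{equation}\label{Eqn:Two}
d(\cV,h_J^n(z))\le i \quad\text{and}\quad d(h_J^n(z),h^n(\cW))\le k-i.
\end{equation}

For $n\in I$ choose $c_n$ within $2$ of $\cV$ and within $k-2$ of $h^n(\cW)$. If $c_n$ has a tame subsequence, the claim holds with $i=2$. Otherwise apply Lemma~\ref{Lem:Taming}.

Suppose that $X\ne S$. Apply Lemma~\ref{Lem:Hole} twice, once in $V$ with the meridian $m$ and once in $h^n(W)$ with the meridian $h^n(m')$. Since $k-2\ge2$, each component of $\bdy X_n$ is within $2$ of $\cV$ and within $k-2$ of $h^n(\cW)$. So the claim holds with $i=2$ and with $z$ a component of $\bdy X$.

Suppose that $X=S$. Put $V_n=h_J^{-n}(V)$ and $W_n=h_{J^c}^n(W)$. By Fact~\ref{Fact:Normal}, the meridians $h_J^{-n}(m)$ and $h_{J^c}^n(m')$ stay in a bounded subset of $\cC(S)$. Both handlebodies also have meridians within $k$ of $h_J^{-n}(c_n)$, and these converge to a common point at infinity. Lemma~\ref{Lem:Crossing} gives the claim with $i=1$.

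The second inequality in (\ref{Eqn:Two}) says that $d(\cW,h_{J^c}^{-n}(z))\le k-i$. So, by Theorem~\ref{Thm:Curve}, the set of all $n\in\ZZ$ satisfying (\ref{Eqn:Two}) is an intersection of two arithmetic sets. It lies in $\Omega$ and meets $I$ infinitely often. Hence it contains a residue class that meets $I$ infinitely often, and Lemma~\ref{Lem:Criterion} applies.
\end{proof}

\subsection{Arbitrary homeomorphisms}

\begin{theorem}\label{Thm:Per}
If \Hem\ fails, then \Per\ holds.
\end{theorem}

\begin{proof}
We may treat the residue classes modulo any $q$ separately. This amounts to replacing $h$ by $h^q$ and $W$ by $h^s(W)$.

Suppose that $h$ is pseudo-Anosov. Since $d_n=d(\cW,h^{-n}(\cV))$, we may assume that a lamination of $h$ lies in the closure of $\cV$. By~\cite[Theorem~1.1]{BJM}, after passing to a power, $h$ extends over a nontrivial compression body $C\subset V$. If $C=V$, then $d_n$ is constant.

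Otherwise express $C$ as $F\times[0,1]$ with one-handles attached. After a further power, the map $f$ induced on $F$ preserves each component. So we may isotope $f$ to be the identity on the feet of the handles. Let $h'$ be $f\times\mathrm{id}$, extended by the identity over the handles. The map $h^n(h')^{-n}$ extends over $C$ and is isotopic to the identity on $F$, so it preserves $\cV$. Hence
\[ d_n=d(h^{-n}(\cV),\cW)=d((h')^{-n}(\cV),\cW)=d(\cV,(h')^n(\cW)). \]
The map $h'$ fixes the boundary of a co-core, so it is not pseudo-Anosov.

We may thus assume, after one more power, that $h$ is in normal form and is not pseudo-Anosov. Then $h$ fixes a curve, and so $d_n$ is bounded. By Theorem~\ref{Thm:Two} there is a single modulus $q$ such that each set $\{n\mid d_n\le k\}$, for $k\ge4$, is the union of a finite set and some residue classes modulo $q$. Let $e_n$ be the least $k\ge4$ for which this set contains $n+q\ZZ$. The sequence $e_n$ has the properties required by \Per.
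\end{proof}

Theorem~\ref{Thm:Ex} shows that \Hem\ implies \Ex, and clearly \Ex\ implies \Unb. If \Hem\ fails then \Per\ holds by Theorem~\ref{Thm:Per}, and so \Unb\ fails. Finally, \Unb\ implies \Five, while Corollary~\ref{Cor:Five} shows that \Five\ implies \Hem\ when $V=W$ and $h$ is pseudo-Anosov. Theorem~\ref{Thm:Main} is proved.

\begin{remark}
The restriction $k\ge4$ is used twice in Theorem~\ref{Thm:Two}. The crossing lemma produces a path of length four, and the binding of an $I$--bundle is at distance two from the meridians. Neither difficulty arises in Theorem~\ref{Thm:Curve}. Removing the restriction entirely would show, in particular, that reducibility of the splitting $(S,\cV,h^n(\cW))$ is an eventually periodic condition on $n$. Our methods do not reach this.
\end{remark}

\end{document}
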